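\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Vanishing weights and the generalized Koebe conjecture]{Vanishing weights, conformal welding and the generalized Koebe conjecture}
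\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop conjectured that every Moore decomposition of the sphere is conformally equivalent to a decomposition into points and round disks. We show that this is false. It remains false if countably many continua of arbitrary shape are allowed in place of the disks, and it also fails for a decomposition with only countably many nondegenerate elements. We then study the consequence of the conjecture for conformal welding, namely that every circle homeomorphism is a generalized welding outside a countable set. We prove this for a class that contains all H\"older continuous and all absolutely continuous homeomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A \emph{Moore decomposition} is a partition $\cC$ of the Riemann sphere $\hC$ into nonseparating continua such that every Hausdorff limit of elements is contained in an element. By a theorem of Moore \cite{Moo25}, the quotient $\hC/\cC$ is a topological sphere. Let $\Omega(\cC)$ be the interior of the union of the singletons in $\cC$. We regard it also as an open subset of the quotient. We say that $\cC$ is \emph{conformally equivalent} to $\cK$ if some homeomorphism $\hC/\cC\to\hC/\cK$ restricts to a conformal embedding of $\Omega(\cC)$ into $\Omega(\cK)$. A \emph{Koebe decomposition} is a Moore decomposition whose elements are points and closed round disks.

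At the end of \cite{Bis07}, Bishop proposed the following \emph{generalized Koebe conjecture}, which we state in our own words.

\begin{conj}\label{conj:koebe}
Every Moore decomposition is conformally equivalent to a Koebe decomposition.
\end{conj}

This statement joins two classical problems. If the complement of a domain is decomposed into its components, it becomes Koebe's conjecture that every domain is conformally equivalent to a circle domain. He and Schramm \cite{HS93} proved Koebe's conjecture for countably connected domains, and a proof for all domains was given in September 2026 by OpenAI \cite{OAI26}.

The second problem is conformal welding. Let $h$ be an orientation-preserving homeomorphism of the unit circle $\T$, and let $\D$ and $\D^*$ be the inner and outer sides of $\T$ in $\hC$. Following Hamilton \cite{Ham91}, we call $h$ a \emph{generalized conformal welding} on a set $A\subset\T$ if there are conformal maps $f$ and $g$ of $\D$ and $\D^*$ onto disjoint domains whose radial limits satisfy $f=g\circ h$ on $A$. Foliate the annulus $\{1\le|z|\le2\}$ by arcs joining $\zeta$ to $2h(\zeta)$. A Koebe decomposition has at most countably many disks, so Conjecture \ref{conj:koebe} for this foliation would imply a second conjecture from \cite{Bis07}.

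\begin{conj}\label{conj:welding}
Every orientation-preserving circle homeomorphism is a generalized conformal welding outside a countable set.
\end{conj}

In this paper we disprove Conjecture \ref{conj:koebe}, and we prove Conjecture \ref{conj:welding} under a mild hypothesis on $h$. We do not prove Conjecture \ref{conj:welding} in full.

\subsection{Motivating examples}

If the only nondegenerate element of $\cC$ is a disk, then the conformal structure of $\Omega(\cC)$ does not extend across the corresponding point of the quotient. This is why disks must be allowed. Conjecture \ref{conj:koebe} asserts that every obstruction is concentrated at countably many points in this way.

Our approach comes from the work of Ikonen and Romney \cite{IR20}. They test whether a surface can be uniformized by measuring length with a weight that vanishes on a prescribed set. Travel in that set is free, so the modulus of a path family may increase. In their last section, a dense network of cheap paths forces distances to be small on a set that the paths approach.

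We use the weight $|f'|$, for a hypothetical uniformizing map $f$, and declare it to be zero along the elements that $f$ collapses. Consider a thin horizontal strip that is almost filled by horizontal segments of $\cC$. With this free travel, the paths running along the strip can have arbitrarily large modulus. Hence $f$ nearly identifies all points along one of them. If such strips accumulate on an arc of singletons, then $f$ cannot keep these singletons apart. If the other side of the arc is an ordinary boundary arc of $\Omega(\cC)$, then $f$ cannot collapse it either.

A related phenomenon has long been known. When boundary components accumulate on a continuum, the map onto a circle domain may send this continuum to a point; see Gehring and Martio \cite{GM85} and the discussion in \cite[Section 2.5]{Roh11}. Our second counterexample is close in spirit to those examples, and its proof uses Schramm's transboundary length \cite{Sch95}. In our first counterexample the domain is simply connected and roundness plays no role.

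\subsection{Setting and main results}

Let $f$ be a conformal embedding of $\Omega(\cC)$ into $\hC$. The \emph{cluster set} $\Cl(f,E)$ of an element $E\in\cC$ consists of the limits of $f(z_k)$ along sequences in $\Omega(\cC)$ whose distance to $E$ tends to zero. If $f$ comes from a conformal equivalence with $\cK$, then $\Cl(f,E)$ lies in the element of $\cK$ that corresponds to $E$. Our counterexamples use only this property. The first result is the following.

\begin{thm}\label{thm:comb}
There is a Moore decomposition $\cC$ with these properties.
\begin{enumerate}[label=(\roman*)]
\item The set $\Omega(\cC)$ is a simply connected domain, and every nondegenerate element of $\cC$ is a horizontal segment.
\item For every conformal embedding $f$ of $\Omega(\cC)$, uncountably many of the sets $\Cl(f,E)$, $E\in\cC$, contain more than one point.
\end{enumerate}
Hence $\cC$ is not conformally equivalent to any decomposition with at most countably many nondegenerate elements. In particular, Conjecture \ref{conj:koebe} is false.
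\end{thm}

The same example shows that Conjecture \ref{conj:welding} has no analogue for gluing a disk to itself. A \emph{lamination} is a closed equivalence relation on $\T$ whose classes have disjoint convex hulls.

\begin{cor}\label{cor:lamination}
There is a lamination with classes of at most three points for which no conformal embedding of $\D$ has radial limits that exist and are constant on classes outside a countable subset of $\T$.
\end{cor}

In view of \cite{HS93}, one might hope to save Conjecture \ref{conj:koebe} by assuming countability. One might also allow several elements to be sent into the same disk. The conjecture fails even if both changes are made.

\begin{thm}\label{thm:countable}
There is a Moore decomposition $\cC$, whose nondegenerate elements form a sequence of rectangles with diameters tending to zero, with the following property. There is no Koebe decomposition $\cK$ and conformal embedding $f\colon\Omega(\cC)\to\Omega(\cK)$ such that each set $\Cl(f,E)$, $E\in\cC$, is contained in an element of $\cK$.
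\end{thm}

\subsection{Generalized conformal welding}

Suppose that $h$ and $h^{-1}$ map sets of Hausdorff dimension zero to sets of length zero. Hamilton \cite{Ham91} proved that $h$ is then a generalized welding almost everywhere. Bishop \cite{Bis07} proved that every $h$ is a generalized welding outside a set $E_1\cup E_2$, where $E_1$ and $h(E_2)$ have zero logarithmic capacity. He also proved that $h$ is a genuine welding if $\T$ itself is such a union, in which case $h$ is called \emph{log-singular}. The theorem of \cite{OAI26} yields Conjecture \ref{conj:welding} when $h$ is locally quasisymmetric on a dense open set. For a general bi-H\"older homeomorphism, the best exceptional set known to us from earlier work has zero capacity and may be uncountable.

\begin{defi}
We say that $h$ is \emph{dimension-singular} on an arc $I$ if $I=E_1\cup E_2$ for Borel sets such that $E_1$ and $h(E_2)$ have Hausdorff dimension zero.
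\end{defi}

\begin{thm}\label{thm:welding}
Suppose that $h$ is not dimension-singular on any arc. Then there are conformal maps $f$ and $g$ of $\D$ and $\D^*$ onto disjoint domains such that
\[
\lim_{z\to\zeta}f(z)=\lim_{z\to h(\zeta)}g(z)
\]
for all but countably many $\zeta\in\T$. Both limits are unrestricted.
\end{thm}

The hypothesis holds if one of $h$ and $h^{-1}$ maps sets of dimension zero to sets of length zero. Indeed, a splitting as in the definition would give $h(I)$ or $I$ length zero. We therefore obtain the following.

\begin{cor}
Conjecture \ref{conj:welding} holds for every homeomorphism in Hamilton's class. It also holds whenever $h$ or $h^{-1}$ is H\"older continuous, with any exponent, or absolutely continuous.
\end{cor}

The exceptional set cannot be taken empty, since Oikawa \cite{Oik61} found bi-H\"older homeomorphisms that are not weldings. Our method does not reach the homeomorphisms that are dimension-singular on some arc.

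Theorem \ref{thm:welding} depends on the main theorem of the preprint \cite{OAI26}, which we apply infinitely many times. Theorems \ref{thm:comb} and \ref{thm:countable} do not depend on it. The idea of controlling a limit of uniformizing maps by test functions of small energy is also taken from \cite{OAI26}. Here the test functions are chosen so that every uniformizing map preserves their energy.

\subsection{Outline}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:collapse} proves the estimate for vanishing weights. Section \ref{sec:examples} applies it to prove Theorem \ref{thm:comb}, Corollary \ref{cor:lamination} and Theorem \ref{thm:countable}. In Section \ref{sec:cutoffs} we construct the test functions, and in Section \ref{sec:welding} we prove Theorem \ref{thm:welding}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify $\C$ with $\R^2$. The symbol $|A|$ denotes the length of an arc or the area of a planar set. The spherical distance is $\sigma$, and $\diam_\sigma$ is the corresponding diameter. A \emph{conformal embedding} is an injective meromorphic function on an open set $\Omega$, which need not be connected. Its spherical derivative $f^\#=2|f'|/(1+|f|^2)$ satisfies
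\begin{equation}\label{eq:area}
\int_\Omega (f^\#)^2\le4\pi .
\end{equation}

\subsection{Conformal mappings}
The following classical facts can be found in \cite{Pom92}.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} A conformal embedding of a disk cannot have the same radial limit on a set of positive length.
\item\label{C2} If a conformal embedding of a disk has a limit along a path ending at a boundary point, then it has the same radial limit there.
\item\label{C3} Let $\varphi$ map $\D$ conformally onto a domain $\Omega$ with locally connected boundary. Then $\varphi$ extends continuously to $\overline\D$. A point $a\in\partial\Omega$ has as many preimages as $\partial\Omega\setminus\{a\}$ has components, when this number is finite.
\item\label{C4} The conformal embeddings $g$ of $\D^*$ with $g(z)=z+O(1/z)$ at infinity form a compact family. For $r\ge1$, the complement of $g(\{|z|>r\})$ lies in $\overline B(0,2r)$.
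\end{enumerate}

\begin{lemm}\label{lem:diam}
Let $w\in W^{1,2}(\C)$ be continuous and vanish outside $\overline B(0,4)$. If $w=1$ on a connected set $A$, then $\diam A\le8\int|\nabla w|^2$.
\end{lemm}
\begin{proof}
Take two points of $A$ at distance $d$, and rotate so that they lie on a vertical line. Every horizontal line between them meets $A$. On almost every such line, $\int|w_x|\ge1$ over a segment of length at most $8$, so $\int w_x^2\ge1/8$. Integration in $y$ gives $\int|\nabla w|^2\ge d/8$.
\end{proof}

\subsection{Monotone maps and circle domains}
A continuous surjection between compact metric spaces is \emph{monotone} if its fibers are connected. The preimage of every connected set under such a map is connected \cite{Why42}.

For a domain $G\subset\hC$, let $\widehat G$ be the quotient of $\hC$ in which each component of $\hC\setminus G$ is collapsed to a point. Every homeomorphism $G\to G'$ between domains extends to a homeomorphism $\widehat G\to\widehat{G'}$; see \cite{Sch95}.

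\begin{thm}[{\cite[Theorem 1.1]{OAI26}}]\label{thm:koebe}
Every domain in $\hC$ is conformally equivalent to a domain whose complementary components are points and closed round disks.
\end{thm}

\section{Collapsing along horizontal paths}\label{sec:collapse}

In this section we prove the estimate behind both counterexamples. Let $J_k=[4^{-k},2\cdot4^{-k}]$ for $k\ge2$, let $I_k\subset\R$ be compact intervals, and put $R_k=I_k\times J_k$. For $y\in J_k$, write $L_y=I_k\times\{y\}$. We consider an open set $\Omega$ such that
\begin{equation}\label{eq:thin}
|R_k\cap\Omega|\le|J_k|^2\qquad\text{for all }k\ge2.
\end{equation}
We assume also that each $L_y$ meets $\Omega$ and that $L_y\setminus\Omega$ has finitely many components.

Let $f$ be a conformal embedding of $\Omega$. Define the weight $\omega$ to be $f^\#$ on $\Omega$ and zero elsewhere, and let $\ell(y)=\int_{L_y}\omega\,dx$. If $\ell(y)<\infty$, then $f$ has limits along $L_y$ at the ends of each component of $L_y\cap\Omega$. The \emph{jump} of $f$ across a gap between consecutive components is the spherical distance between the two adjacent limits. Let $j(y)$ be the sum of the jumps.

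\begin{prop}\label{prop:collapse}
Suppose that $j\le b$ almost everywhere, where $b$ is measurable and $|J_k|^{-1}\int_{J_k}b\to0$. Then there are a point $p\in\hC$, indices $k_i\to\infty$ and heights $y_i\in J_{k_i}$ such that
\begin{equation}\label{eq:collapse}
\sup\{\sigma(f(z),p):z\in L_{y_i}\cap\Omega\}\to0 .
\end{equation}
\end{prop}
\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{eq:thin},
\[
\frac1{|J_k|}\int_{J_k}\ell(y)\,dy
\le\frac{|R_k\cap\Omega|^{1/2}}{|J_k|}\Big(\int_{R_k}\omega^2\Big)^{1/2}
\le\Big(\int_{R_k}\omega^2\Big)^{1/2}.
\]
The rectangles $R_k$ are disjoint, so the right-hand side tends to zero by \eqref{eq:area}. We can therefore pick one height in each $J_k$ so that $\ell+j\to0$ along these heights. Since
\[
\diam_\sigma f(L_y\cap\Omega)\le\ell(y)+j(y),
\]
a subsequence of the corresponding sets $f(L_y\cap\Omega)$ converges to a point.
\end{proof}

\section{Decompositions without a Koebe model: two examples}\label{sec:examples}

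\subsection{Constructing the comb}
For $k\ge1$, let
\[
D_k=2^{-k}\mathbb Z\cap(0,1),\qquad a_k=2^{-k-1}(1-4^{-k}),
\]
and let $D_0=\emptyset$. We use the notation $J_k$ also for $k=1$. For $t\in D_k\setminus D_{k-1}$, define a continuous function $w_t$ on $[0,4^{1-k}]$ as follows. It vanishes at both endpoints, equals $a_l$ on $J_l$ for each $l\ge k$, and is affine on the remaining intervals. The \emph{tooth} at $t$ is
\[
T_t=\{(x,y):0\le y\le4^{1-k},\ |x-t|\le w_t(y)\}.
\]
It is a closed Jordan region that meets $\R$ only at $t$.

The teeth are pairwise disjoint. At a height in $J_l$, the teeth present are those with $t\in D_l$, and adjacent ones are separated by a gap of width $2^{-l}-2a_l=8^{-l}$. Between $J_{l+1}$ and $J_l$, the teeth present are those with $t\in D_{l+1}$. For two adjacent ones, the sum of the half-widths varies affinely from $2a_{l+1}$ to $a_l$. Both numbers are smaller than the distance $2^{-l-1}$ between the axes.

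Let $K=[0,1]\cup\bigcup_tT_t$ and $\Omega=\hC\setminus K$. The diameters of the teeth tend to zero, so $K$ and $\partial K$ are locally connected continua. Every gap between adjacent teeth leads upward to the line $y=2$. Hence $\Omega$ is connected, and so it is a simply connected domain.

Let $\cC$ consist of the horizontal cross-sections of the teeth, together with all remaining points as singletons. Consider a convergent sequence of nondegenerate elements. If their heights tend to zero, then so do their diameters. Otherwise a subsequence lies in one tooth and converges to a cross-section of it. Thus $\cC$ is a Moore decomposition. The nondegenerate elements have dense union in $K$, so $\Omega(\cC)=\Omega$.

Take $I_k=[2^{-k},1-2^{-k}]$. For $y\in J_k$, the set $L_y\cap\Omega$ consists of fewer than $2^k$ gaps of width $8^{-k}$. Hence \eqref{eq:thin} holds. Moreover, for each $t\in(0,1)$, the distance from $t$ to $L_y\cap\Omega$ tends to zero as $k\to\infty$, uniformly in $y\in J_k$.

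\subsection{Proof of Theorem \ref{thm:comb}}
Property (i) was verified above. Suppose that $f$ is a conformal embedding of $\Omega$ for which only countably many cluster sets have more than one point. The two limits that define a jump belong to the cluster set of a single element. Hence $j(y)=0$ for almost every $y$, and Proposition \ref{prop:collapse} applies with $b=0$.

By \eqref{eq:collapse}, the point $p$ belongs to $\Cl(f,\{t\})$ for every $t\in(0,1)$. Thus $\Cl(f,\{t\})=\{p\}$ for all but countably many such $t$. The lower half-plane lies in $\Omega$, and the restriction of $f$ to it has the limit $p$ at all these points. This contradicts \ref{C1} and proves (ii).

Finally, a conformal equivalence with $\cK$ places the cluster sets of distinct elements in distinct elements of $\cK$. By (ii), uncountably many elements of $\cK$ must then be nondegenerate. \qed

\begin{rem}
Property (ii) holds also for quasiconformal embeddings. By the measurable Riemann mapping theorem, such a map becomes conformal after composition with a homeomorphism of $\hC$.
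\end{rem}

\subsection{Proof of Corollary \ref{cor:lamination}}
Let $\varphi\colon\D\to\Omega$ be conformal, extended continuously by \ref{C3}. Declare $\zeta,\xi\in\T$ equivalent if $\varphi(\zeta)$ and $\varphi(\xi)$ lie in the same element of $\cC$. This relation is closed. It is a lamination because the elements are disjoint continua in $K$. By \ref{C3}, a point of $[0,1]$ has at most three preimages, and any other point of $\partial\Omega$ has one. So the classes have at most three points.

Suppose that $F$ is a conformal embedding of $\D$ whose radial limits exist and are constant on classes outside a countable set. Put $f=F\circ\varphi^{-1}$. By \ref{C2}, the two limits that define a jump of $f$ are radial limits of $F$ at equivalent points, provided these points are not exceptional. Hence $j=0$ almost everywhere, and \eqref{eq:collapse} holds.

Fix $t\in(0,1)$. Let $\xi^+$ and $\xi^-$ be limit points of $\varphi^{-1}(z)$ as $z\to t$ in $\Omega$ from the upper and lower half-planes, respectively. They are equivalent. A small connected neighborhood of $\xi^+$ in $\D$ is mapped into a small disk about $t$ with $[0,1]$ removed, hence into the upper half-plane. Thus the image of the radius ending at $\xi^+$ tends to $t$ from above. It crosses $L_{y_i}\cap\Omega$ for all large $i$, so the radial limit of $F$ at $\xi^+$, if it exists, is $p$.

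It follows that $F(\xi^-)=p$ for all but countably many $t$. The points $\xi^-$ fill an arc of $\T$, and this contradicts \ref{C1}. \qed

\subsection{Proof of Theorem \ref{thm:countable}}
For $k\ge2$, take $I_k=[-k,k]$ and $N_k=2k^2$. Divide $R_k$ into $N_k$ rows and $N_k$ columns of congruent cells. In the interior of each cell choose a closed rectangle with horizontal sides. Take these rectangles so large that the part of $R_k$ they leave uncovered has area at most $|J_k|^2$. Let $\mathcal R_k$ be this family of $N_k^2$ rectangles, and let $\cC$ consist of all the rectangles and the remaining points.

The diameters tend to zero, so $\cC$ is a Moore decomposition. The rectangles accumulate exactly on $\R\cup\{\infty\}$. Hence $\Omega=\Omega(\cC)$ has two components: the lower half-plane $\Omega^-$, and the upper half-plane with the rectangles removed, $\Omega^+$. Condition \eqref{eq:thin} holds by construction.

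Suppose that $\cK$ and $f$ exist. For a rectangle $Q$, let $Q'$ be the element of $\cK$ containing $\Cl(f,Q)$. Distinct rectangles $Q_1,Q_2$ cannot give the same disk. To see this, surround $Q_1$ by a Jordan curve $\gamma\subset\Omega^+$ close to it. The cluster sets of $Q_1$ and $Q_2$ lie on different sides of $f(\gamma)$, and no disk of $\cK$ meets $f(\gamma)$. The disks $Q'$ are therefore disjoint, and
\begin{equation}\label{eq:ltwo}
\sum_Q(\diam_\sigma Q')^2<\infty.
\end{equation}

Let $b(y)$ be the sum of $\diam_\sigma Q'$ over the rectangles that meet $L_y$. Then $j\le b$. A rectangle in $\mathcal R_k$ meets $L_y$ for at most a fraction $1/N_k$ of the heights $y\in J_k$. Thus
\[
\frac1{|J_k|}\int_{J_k}b\le\frac1{N_k}\sum_{Q\in\mathcal R_k}\diam_\sigma Q'
\le\Big(\sum_{Q\in\mathcal R_k}(\diam_\sigma Q')^2\Big)^{1/2},
\]
which tends to zero by \eqref{eq:ltwo}. Proposition \ref{prop:collapse} now provides a point $p$. The cells have width $1/k$, so every $t\in\R\cup\{\infty\}$ is a limit of points of $L_{y_i}\cap\Omega$. Hence $p\in\Cl(f,\{t\})$ for every such $t$.

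All these cluster sets therefore lie in the element $D\in\cK$ that contains $p$. In particular, $\partial f(\Omega^-)\subset D$. By Liouville's theorem $D$ is not a point, so it is a disk, and it is disjoint from $f(\Omega)$. The set $f(\Omega^-)$ is then open and closed in the connected set $\hC\setminus D$, so it equals $\hC\setminus D$. This leaves no room for $f(\Omega^+)$, a contradiction. \qed

\section{Constructing cutoff functions from a measure}\label{sec:cutoffs}

For the rest of the paper, $h$ is as in Theorem \ref{thm:welding}. Let $S$ be the sphere obtained from the disjoint union of $\overline\D$ and $\overline{\D^*}$ by identifying $\zeta\in\partial\D$ with $h(\zeta)\in\partial\D^*$. Write $U=\D\cup\D^*$ and $T=S\setminus U$. We identify $T$ with $\partial\D$. An arc $J\subset T$ has the two lengths $|J|$ and $|h(J)|$, and we put
\[
\tau(J)=|J|\,|h(J)|.
\]
The energy of a function $u$ on $S$ is $\En(u)=\int_U|\nabla u|^2$. Finally, let $\Delta=\{|z|\ge2\}\cup\{\infty\}\subset\D^*$.

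\begin{defi}\label{def:cutoff}
A \emph{cutoff} is a triple $(e,K,V)$. Here $e\colon S\to[0,1]$ is continuous, locally Lipschitz in $U$ and of finite energy, $K$ is a compact nowhere dense subset of $T$, and $V\subset T$ is an open arc with $\overline V\cap K=\emptyset$. We require that
\begin{enumerate}[label=(\roman*)]
\item $e=0$ on $\Delta$;
\item $e=1$ on a neighborhood of $\overline V$ in $S$;
\item for almost every $t$, the set $T\cap e^{-1}(t)$ is a finite subset of $K$.
\end{enumerate}
\end{defi}

The objective of this section is the following proposition. It is the only place where the hypothesis on $h$ is used.

\begin{prop}\label{prop:cutoff}
For every open arc $I\subset T$ and every $\eps>0$, there is a cutoff $(e,K,V)$ with $K\cup\overline V\subset I$ and $\En(e)<\eps$.
\end{prop}

\subsection{A measure that is regular from both sides}
The first lemma is a version of Frostman's lemma.

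\begin{lemm}\label{lem:frostman}
Let $I\subset T$ be a closed arc. There are $\alpha>0$ and a nonzero measure $\mu$ on $I$, with nowhere dense support, such that $\mu(J)\le\tau(J)^\alpha$ for every subarc $J$ of $I$.
\end{lemm}
\begin{proof}
Write $I=[a,b]$. For $\alpha>0$, let $m_\alpha(x)$ be the infimum of $\sum\tau(J_i)^\alpha$ over finite covers of $[a,x]$ by closed subarcs of $I$. Then $m_\alpha(a)=0$ and
\[
0\le m_\alpha(y)-m_\alpha(x)\le\tau([x,y])^\alpha\qquad\text{for }x<y.
\]
If $m_\alpha(b)>0$ for some $\alpha$, then $dm_\alpha$ is a nonzero atomless measure with the required bound. Removing from it open arcs of small total measure about a countable dense set makes the support nowhere dense.

Otherwise, for each $k$ there is a finite cover $\mathcal J_k$ of $I$ with $\sum_{J\in\mathcal J_k}\tau(J)^{1/k}\le2^{-k}$. Let $\mathcal J_k'$ consist of the arcs of $\mathcal J_k$ with $|J|\le|h(J)|$, and let $\mathcal J_k''$ consist of the others. Then
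\[
\sum_{J\in\mathcal J_k'}|J|^{2/k}\le2^{-k},\qquad\sum_{J\in\mathcal J_k''}|h(J)|^{2/k}\le2^{-k}.
\]
Let $E_1$ be the set of points covered by $\mathcal J_k'$ for infinitely many $k$, and define $E_2$ likewise from $\mathcal J_k''$. Then $I=E_1\cup E_2$. The displayed bounds show that $E_1$ and $h(E_2)$ have zero $s$-dimensional Hausdorff measure for every $s>0$. This contradicts the hypothesis on $h$.
\end{proof}

For a continuous function $\phi$ on $T$, let $P\phi$ be its continuous extension to $S$ that is harmonic in $\D$ and in $\D^*$.

\begin{lemm}\label{lem:bump}
Let $I$, $\mu$ and $\alpha$ be as in Lemma \ref{lem:frostman}, with $|I|,|h(I)|\le1/2$. Every closed subarc $I'\subset I$ of positive measure contains a closed arc $J=[a,b]$ of positive measure with the following property. Put
\[
m(x)=\frac{\mu([a,x])}{\mu(J)},\qquad \phi_J=\min\{1,\,3m,\,3-3m\}\quad\text{on }J,
\]
and $\phi_J=0$ elsewhere on $T$. Then $\En(P\phi_J)\le M$, where $M$ depends only on $\alpha$.
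\end{lemm}
\begin{proof}
Let $\beta=\alpha/2$. The ratio $\mu(J)/\tau(J)^\beta$ is continuous in $J$ and is at most $\tau(J)^\beta$. It therefore attains a positive maximum among the closed subarcs of $I'$. Let $J$ be a maximizer. For every subarc $J'\subset J$,
\[
\frac{\mu(J')}{\mu(J)}\le\Big(\frac{|J'|}{|J|}\Big)^\beta\Big(\frac{|h(J')|}{|h(J)|}\Big)^\beta,
\]
and both factors are at most one.

Regard $\phi=\phi_J$ as a function of the angle on $\partial\D$. It has total variation $2$, and $|\phi(s+t)-\phi(s)|\le3(t/|J|)^\beta$ for $0<t\le|J|$. Hence
\[
\int_0^{2\pi}|\phi(s+t)-\phi(s)|^2\,ds\le
\begin{cases}6t\,(t/|J|)^\beta&\text{if }0<t\le|J|,\\ 2|J|&\text{if }t>|J|.\end{cases}
\]
By Douglas's formula for the Dirichlet integral,
\[
\int_\D|\nabla P\phi|^2\le C\int_0^\pi\int_0^{2\pi}\frac{|\phi(s+t)-\phi(s)|^2}{t^2}\,ds\,dt\le C\Big(\frac6\beta+2\Big),
\]
with an absolute constant $C$. The same argument applies to $\phi\circ h^{-1}$ on $\partial\D^*$, with $h(J)$ in place of $J$.
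\end{proof}

\subsection{Proof of Proposition \ref{prop:cutoff}}
Replace $I$ by a closed subarc with $|I|,|h(I)|\le1/2$, and take $\mu$ from Lemma \ref{lem:frostman}. Let $K=\supp\mu$.

For an arc $J$ given by Lemma \ref{lem:bump}, the set $\{\phi_J=1\}$ is an arc of measure $\mu(J)/3$. We can therefore apply the lemma repeatedly. This gives functions $\phi_k$ such that the support of $\phi_{k+1}$ lies in $\{\phi_k=1\}$ and has length tending to zero. The functions $P\phi_k$ have bounded energy and tend to zero locally uniformly in $U$. Their gradients thus tend to zero weakly in $L^2(U)$. By Mazur's lemma, some finite convex combination $\phi$ of the $\phi_k$ satisfies $\En(P\phi)<\eps/4$.

The function $\phi$ vanishes outside $I$ and equals $1$ on a subarc. It is monotone on each side of this subarc, and it is locally constant off $K$. So for all but countably many $s\in(0,1)$, the set $\{\phi=s\}$ consists of two points of $K$. Choose an open arc $V$ whose closure lies in $\{\phi=1\}\setminus K$, and define
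\[
e=\min\{1,\max\{0,\,2P\phi-1/2\}\}.
\]
Then $\En(e)<\eps$, and properties (ii) and (iii) of Definition \ref{def:cutoff} hold. On $\Delta$, the Poisson formula gives $P\phi\le3|h(I)|/(2\pi)<1/4$, which proves (i). \qed

\section{Small cutoffs imply generalized welding}\label{sec:welding}

In this section we prove Theorem \ref{thm:welding}. Theorem \ref{thm:koebe} lets us weld along one totally disconnected part of $T$ at a time. It gives no control on what a later step does to an earlier one. We arrange that, near a point already treated, all later steps take place in arcs on which cutoffs of small total energy equal one. These cutoffs keep their energy at every later step, and this gives the required equicontinuity.

\subsection{Realizations}

\begin{defi}
A \emph{realization} is a monotone map $\pi\colon\hC\to S$ that restricts to a conformal homeomorphism from $\pi^{-1}(U)$ onto $U$, and whose inverse on $\D^*$ has the form $z+O(1/z)$ at infinity.
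\end{defi}

The last condition can always be achieved by a M\"obius transformation. Realizations exist. If $H$ is a lift of $h$ to $\R$, the arcs
\[
r\mapsto r\exp\big(i((2-r)\theta+(r-1)H(\theta))\big),\qquad1\le r\le2,
\]
foliate an annulus and join $\zeta$ to $2h(\zeta)$. Collapsing them and rescaling gives a realization $\pi_0$.

\begin{lemm}\label{lem:step}
Let $\pi$ be a realization and let $C$ be a compact nowhere dense subset of $T$. There are a realization $\pi'$ and a conformal homeomorphism
\[
\psi\colon\hC\setminus\pi^{-1}(C)\to\hC\setminus(\pi')^{-1}(C)
\]
such that $\pi'\circ\psi=\pi$ and all but countably many fibers of $\pi'$ over $C$ are points.
\end{lemm}
\begin{proof}
The set $S\setminus C$ is connected, so $G=\hC\setminus\pi^{-1}(C)$ is a domain. Since $C$ is totally disconnected, the components of $\hC\setminus G$ are the fibers over $C$. In particular, $\pi$ induces a continuous map $\widehat G\to S$.

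Let $\psi\colon G\to G'$ be given by Theorem \ref{thm:koebe}. Define $\pi'$ as the composition $\hC\to\widehat{G'}\to\widehat G\to S$, where the middle map extends $\psi^{-1}$. Its fibers over $S\setminus C$ are the images under $\psi$ of the fibers of $\pi$. Its fibers over $C$ are the complementary components of $G'$, and only countably many of these are disks. Normalize $\psi$ by a M\"obius transformation.
\end{proof}

The next lemma shows that a cutoff gains no energy on $\pi^{-1}(T)$, even when this set has positive area.

\begin{lemm}\label{lem:retain}
Let $(e,K,V)$ be a cutoff. Let $\pi$ be a realization such that all but countably many fibers over $K$ are points. Then $w=e\circ\pi$ belongs to $W^{1,2}(\C)$, vanishes outside $\overline B(0,4)$, and satisfies $\int_\C|\nabla w|^2=\En(e)$.
\end{lemm}
\begin{proof}
The function $w$ is continuous, and it vanishes outside $\overline B(0,4)$ by \ref{C4}. Let $Y=\pi^{-1}(T)$. Put $\rho=|\nabla w|$ off $Y$ and $\rho=0$ on $Y$. By conformal invariance, $\int\rho^2=\En(e)$.

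The points of $K$ with nondegenerate fibers account for only countably many values of $e$. Hence $Y\cap w^{-1}(t)$ is finite for almost every $t$. By Fubini's theorem, the compact set
\[
\{(\operatorname{Im}z,w(z)):z\in Y\}\subset\R^2
\]
has zero area. Applying Fubini's theorem in the other order, we see that $w(Y\cap L)$ has length zero for almost every horizontal line $L$.

Let $[a,b]$ be a segment of such a line. The interval $w([a,b])$ is covered by the null set $w(Y\cap L)$ and the images of the components of $[a,b]\setminus Y$. For almost every $L$, it follows that
\[
|w(b)-w(a)|\le\int_{[a,b]}\rho\,dx\qquad\text{for all }[a,b]\subset L .
\]
The same holds for vertical lines. Thus $w$ is absolutely continuous on almost every line parallel to an axis, and its partial derivatives vanish almost everywhere on $Y$. The lemma follows.
\end{proof}

\subsection{A tree of arcs}
Let $W$ be $T$ or an open arc of $T$, and let $\eps>0$. We claim that there is a countable family of cutoffs $(e_V,K_V,V)$ such that
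\begin{enumerate}[label=(\alph*)]
\item\label{a} the sets $K_V\cup\overline V$ are pairwise disjoint subsets of $W$;
\item\label{b} the union of the arcs $V$ is dense in $W$;
\item\label{c} $\sum_V\En(e_V)\le\eps$.
\end{enumerate}
To construct it, run through a countable base of open arcs $I_1,I_2,\dots$ of $W$. If $I_i$ meets an arc $V$ already chosen, do nothing. Otherwise $I_i$ misses the closures of these arcs. The finitely many sets $K_V$ already chosen are nowhere dense, so $I_i$ has an open subarc that misses them too. Apply Proposition \ref{prop:cutoff} in this subarc with the energy bound $2^{-i}\eps$. This proves the claim.

We call the arcs $V$ the \emph{children} of $W$. Start from the root $T$, of depth zero, and repeat the construction in every child, taking $\eps=2^{-d}$ in a node of depth $d$. This gives a countable tree. Two nodes have disjoint closures unless one is a descendant of the other. For each node $W$, put
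\[
C_W=\overline W\setminus\bigcup\{V:V\text{ is a child of }W\}.
\]
By \ref{b}, this is a compact nowhere dense subset of $T$.

Enumerate the nodes as $W_1=T,W_2,\dots$, with every node listed before its children, and write $C_n=C_{W_n}$. Let $\pi_n$ be obtained from $\pi_{n-1}$ and $C_n$ by Lemma \ref{lem:step}. Let $\Sigma\subset T$ be the countable set consisting of the endpoints of all nodes and, for each $n$, the points of $C_n$ whose fiber under $\pi_n$ is nondegenerate.

For $m\ge n$, put $Z_{n,m}=C_{n+1}\cup\dots\cup C_m$. Composing the maps from Lemma \ref{lem:step}, we obtain a conformal homeomorphism
\begin{equation}\label{eq:psi}
\psi_{n,m}\colon\hC\setminus\pi_n^{-1}(Z_{n,m})\to\hC\setminus\pi_m^{-1}(Z_{n,m}),
\qquad\pi_m\circ\psi_{n,m}=\pi_n .
\end{equation}
A node listed after $W_n$ is either a descendant of $W_n$ or has closure disjoint from $W_n$. Therefore
\begin{equation}\label{eq:later}
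Z_{n,m}\cap W_n\text{ is covered by the closures of finitely many children of }W_n.
\end{equation}

\begin{lemm}\label{lem:persist}
If $V$ is a child of $W_n$ and $m\ge n$, then the conclusion of Lemma \ref{lem:retain} holds for $e_V\circ\pi_m$.
\end{lemm}
\begin{proof}
By \ref{a} and the definition of a cutoff, $K_V$ lies in $W_n$ and misses the closure of every child of $W_n$. Hence $K_V\subset C_n$, and $K_V\cap Z_{n,m}=\emptyset$ by \eqref{eq:later}. The fibers of $\pi_n$ over $K_V\setminus\Sigma$ are points. By \eqref{eq:psi}, so are those of $\pi_m$.
\end{proof}

\subsection{Equicontinuity outside a countable set}

\begin{prop}\label{prop:equi}
Let $x\in T\setminus\Sigma$ and $\eps>0$. There is a neighborhood $N$ of $x$ in $S$ such that $\diam\pi_m^{-1}(N)\le16\eps$ for all sufficiently large $m$.
\end{prop}
\begin{proof}
The nodes that contain $x$ form a chain. We distinguish two cases.

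\emph{Case 1: the chain is infinite.} By \ref{c}, some node $V\ni x$ satisfies $\En(e_V)<\eps$. Let $N$ be a connected neighborhood of $x$ on which $e_V=1$. The set $\pi_m^{-1}(N)$ is connected, so Lemmas \ref{lem:persist} and \ref{lem:diam} give the claim.

\emph{Case 2: the chain has a last node $W_n$.} Then $x\in C_n$. Since $x\notin\Sigma$, the fiber $\pi_n^{-1}(x)$ is a single point $p\in\C$, and $x$ lies in the closure of no child of $W_n$.

Choose a finite family $\mathcal F$ of children of $W_n$ such that the cutoffs of the other children have total energy less than $\eps$. Let $O\subset S\setminus\Delta$ be an open neighborhood of $x$ such that $O\cap T\subset W_n$ and $O\cap\overline V=\emptyset$ for all $V\in\mathcal F$. A point has zero capacity, so there is a Lipschitz function $\lambda\colon\C\to[0,1]$ with compact support in $\pi_n^{-1}(O)$ such that $\lambda=1$ near $p$ and $\int|\nabla\lambda|^2<\eps$. By compactness, $x$ has a connected open neighborhood $N\subset O$ with $\lambda=1$ on $\pi_n^{-1}(N)$. None of these choices involves $m$.

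Now fix $m\ge n$, and write $Z=Z_{n,m}$ and $\psi=\psi_{n,m}$. By \eqref{eq:later}, the set $Z\cap O$ is covered by the closures of finitely many children $V_1,\dots,V_r\notin\mathcal F$. Put
\[
v=\max_i\,e_{V_i}\circ\pi_m,
\]
with $v=0$ if $r=0$. By Lemma \ref{lem:persist}, $v\in W^{1,2}(\C)$ and $\int|\nabla v|^2<\eps$. Moreover, $v=1$ on a neighborhood of $\pi_m^{-1}(Z\cap O)$. Define
\[
w=\begin{cases}\max\{v,\lambda\circ\psi^{-1}\}&\text{outside }\pi_m^{-1}(Z),\\ v&\text{on }\pi_m^{-1}(Z).\end{cases}
\]

We check that $w=v$ near each point $z\in\pi_m^{-1}(Z)$. If $\pi_m(z)\in O$, then $v=1$ near $z$, and hence $w=1$ there. If $\pi_m(z)\notin O$, then $z$ lies outside the compact set $\pi_m^{-1}(\pi_n(\supp\lambda))$. By \eqref{eq:psi}, the function $\lambda\circ\psi^{-1}$ vanishes outside that set.

It follows that $w$ is continuous and belongs to $W^{1,2}(\C)$. By conformal invariance, $\int|\nabla w|^2<2\eps$. The function $w$ vanishes on $\pi_m^{-1}(\Delta)$, and hence outside $\overline B(0,4)$. Finally, $w=1$ on the connected set $\pi_m^{-1}(N)$, because $\lambda\circ\psi^{-1}=1$ over $N\setminus Z$ and $v=1$ over $N\cap Z$. Lemma \ref{lem:diam} completes the proof.
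\end{proof}

\subsection{Proof of Theorem \ref{thm:welding}}
Let $f_m$ and $g_m$ be the inverses of $\pi_m$ on $\D$ and $\D^*$. By \ref{C4}, we have $|f_m|\le2$. Along a subsequence, $g_m$ converges locally uniformly to a conformal embedding $g$, and $f_m$ converges locally uniformly to a function $f$ that is conformal or constant.

Let $\zeta\in T\setminus\Sigma$ and $\eps>0$, and take $N$ from Proposition \ref{prop:equi}. Passing to the limit gives
\[
\diam\big(f(N\cap\D)\cup g(N\cap\D^*)\big)\le16\eps .
\]
Hence $f$ has a limit at $\zeta$, the map $g$ has a limit at $h(\zeta)$, and the two limits agree.

If $f$ were constant, then $g$ would have the same limit at all but countably many points of $\T$, contrary to \ref{C1}. So $f$ is conformal. For each finite $z\in\D^*$, the functions $f_m-g_m(z)$ have no zeros. By Hurwitz's theorem, neither does $f-g(z)$. Thus $f(\D)$ and $g(\D^*)$ are disjoint. \qed

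\end{document}
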